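# Three-spin strings and a sharp energy bound on $AdS_5\times T^{1,1}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study classical closed strings on $AdS_5\times T^{1,1}$ that carry all three spins of $SU(2)\times SU(2)\times U(1)$. We prove an energy bound that strengthens $E\ge 3J_R$, holds at every coupling, and is attained exactly when the two $SU(2)$ spins are equal. We then show that a folded string extended on both two-spheres exists and is unique throughout the holomorphic range of charges, although the equations governing it are not integrable. Its energy has a convergent expansion in $\lambda/J_R^2$. The first correction is that of two independent Heisenberg chains. The second couples the chains and differs from its $\mathcal N=4$ counterpart. Finally, we establish the Heisenberg limit without any ansatz, both for the dynamics and for the lowest energy at given spins.

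## I. Introduction

Strings with large charges are among the few non-supersymmetric states for which the AdS/CFT correspondence can be made quantitative [1,2]. On $AdS_5\times S^5$ their energies have an expansion in $\lambda/J^2$, whose first term reproduces the anomalous dimensions of an integrable spin chain [3]. In the $SU(2)$ sector both sides reduce to the Landau–Lifshitz model of a Heisenberg ferromagnet [4].

Kim [5] extended this comparison to $AdS_5\times T^{1,1}$, which is dual to the $\mathcal N=1$ theory of Klebanov and Witten [6]. The folded strings of Ref. [5] extend along only one of the two two-spheres in $T^{1,1}$, so they have two independent spins. Their leading energy shift matches the Heisenberg chain. Kim conjectured that this chain governs the $SU(2)$ subsector, and expected the agreement with $\mathcal N=4$ to end at higher orders. Strings extended on both spheres were left open, with integrability proposed as the way to find them.

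Benvenuti and Kruczenski [7] later obtained a Landau–Lifshitz model on the base of any Sasaki–Einstein manifold by a formal expansion of the action; see also Ref. [8]. For $T^{1,1}$ this model is a pair of ferromagnets. Explicit solutions are known in cases that reduce to algebraic equations or to one ordinary differential equation [9–11]. However, Basu and Pando Zayas [12] showed that strings on $T^{1,1}$ are not integrable. To our knowledge, neither the general three-spin folded string nor the lowest energy at given spins has been determined.

In this paper we use inequalities and convexity in place of integrability, and obtain four results.

1. All closed strings obey the explicit bound (12). It gives the exact lowest energy, at every coupling, whenever the two $SU(2)$ spins are equal.
2. For every coupling and all charges in the range (17), there is exactly one three-spin folded string.
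3. Every closed pair of folded or circular Heisenberg solutions continues to an exact string with a convergent expansion of the energy. Its first two corrections are given in Eq. (26).
4. At large $J_R$, arbitrary strings of low energy converge to two Heisenberg ferromagnets with zero total momentum, and so does the lowest energy at given spins, Eq. (31).

All four statements concern the classical string. We make no gauge theory computation.

Section II fixes the notation. Section III proves the first two results and Section IV the last two. Section V contains a discussion, and the appendix collects the elliptic formulas.

## II. $T^{1,1}$, its charges and the dual theory

Let $\mathbf n_1,\mathbf n_2$ be unit vectors with polar angles $(\theta_i,\phi_i)$. The metric is

$$ds^2=a\,(d\mathbf n_1^2+d\mathbf n_2^2)+b\,u^2,\qquad u=d\psi+\sum_i\cos\theta_i\,d\phi_i,\qquad a=\tfrac16,\quad b=\tfrac19 .\tag{1}$$

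The angle $\psi$ has period $4\pi$. A shift of any $\phi_i$ or $\theta_i$ by $2\pi$ is equivalent to a shift of $\psi$ by $2\pi$. We measure charges in units of $\sqrt\lambda$ unless $\lambda$ is displayed. Brackets $\langle\cdot\rangle$ denote the average over $\sigma\in[0,2\pi]$, and Var and Cov refer to this average.

Let $q$ be the momentum density conjugate to $\psi$, and let $\mathbf p_i\perp\mathbf n_i$ be the momentum densities on the spheres. In conformal gauge $q=bu_\tau$ and $\mathbf p_i=a\,\mathbf n_i\times\partial_\tau\mathbf n_i$. The charges are

$$J_R=\langle q\rangle,\qquad \mathbf J_i=\langle\mathbf p_i+q\,\mathbf n_i\rangle .\tag{2}$$

We take $J_R>0$ and write $j_i=|\mathbf J_i|$. The third components of $\mathbf J_1$ and $\mathbf J_2$ are the spins $J_A$ and $J_B$ of Ref. [5].

On a slice of fixed global time, choose $\sigma$ so that the energy density is constant. The Virasoro constraints are then

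$$E^2=\cosh^2 r\,\Big[\frac{q^2}{b}+\sum_i\Big(\frac{|\mathbf p_i|^2}{a}+a|\mathbf n_i'|^2\Big)+bu_\sigma^2+|p_\parallel|^2+|X_\parallel'|^2\Big],\tag{3}$$

$$0=q\,u_\sigma+\sum_i\mathbf p_i\cdot(\mathbf n_i\times\mathbf n_i')+p_\parallel\cdot X_\parallel' .\tag{4}$$

Here $r$ is the radial coordinate of $AdS_5$, and $\parallel$ labels its spatial directions. In statements about the energy we identify a string with its Cauchy data, that is, a Lipschitz loop with bounded momenta obeying (3) and (4). Averaging (3) gives

$$E^2-9J_R^2\ \ge\ M_1+M_2+\big\langle bu_\sigma^2+|p_\parallel|^2+|X'_\parallel|^2\big\rangle,\qquad M_i=\frac{{\rm Var}\,q}{2b}+\frac{\langle|\mathbf p_i|^2\rangle}{a}+a\langle|\mathbf n_i'|^2\rangle ,\tag{5}$$

with equality only for $r\equiv0$.

The dual theory has two doublets $A_i,B_i$ of bifundamental fields of dimension $3/4$. A single trace of $L$ pairs $AB$ has $J_R=L/2$. The differences $S_1=J_R-J_A$ and $S_2=J_R-J_B$ count the fields $A_2$ and $B_2$. The $SU(2)$ subsector of Ref. [5] is $S_2=0$.

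## III. Spinning strings in $T^{1,1}$

### A. Circular strings and an energy bound

Consider a string at the centre of $AdS_5$ that winds the two spheres in opposite directions,

$$t=E\tau,\qquad \cos\theta_1=\cos\theta_2=s,\qquad \phi_{1,2}=-vs\,\tau\pm\sigma,\qquad \psi=\nu\tau ,\tag{6}$$

with $0\le s\le1$ and $0<v\le1$. It is closed, has $u_\sigma=0$, and satisfies (4). The equations for $\theta_i$ hold if $\nu$ is chosen so that $vq=a(1-v^2s^2)$, and the other equations hold identically. Both spins have the same length $j$, and

$$J_R=\frac{a(1-v^2s^2)}{v},\qquad j=\frac{as(1-v^2)}{v},\tag{7}$$

$$E^2=9J_R^2+2f(J_R,j),\qquad f(J_R,j)\equiv a(1-s^2)(1+v^2s^2).\tag{8}$$

Solutions of this constant-radius type are familiar [2,10]. What we show is that these ones minimise the energy.

Equation (7) determines $(s,v)$ uniquely for $0\le j\le J_R$. If $j>0$, then $s=jv/[a(1-v^2)]$ increases with $v$. As $s$ runs from 0 to 1, the value of $J_R$ decreases strictly from $\infty$ to $j$. If $j=0$, then $(s,v)=(0,a/J_R)$ for $J_R\ge a$, and $(s,v)=(\sqrt{1-J_R/a},1)$ for $J_R\le a$. Thus $f$ is a well-defined algebraic function.

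Now take an arbitrary string with $j_1,j_2\le J_R$. Consider one sphere and drop its index. Write $\langle\mathbf n\rangle=c\,\mathbf e$ with $c\ge0$ and $|\mathbf e|=1$, and set

$$x=\mathbf e\cdot\mathbf n,\qquad D=\langle|\mathbf n'|^2\rangle-(1-c^2).$$

We first need a refinement of Wirtinger's inequality $D\ge0$:

$$D\ \ge\ 3c^2\,{\rm Var}\,x .\tag{9}$$

To prove it, expand $\mathbf n=\sum_l\hat{\mathbf n}_le^{il\sigma}$ and put $\Sigma=\sum_{l\ge2}|\hat{\mathbf n}_l|^2$. Then $2\sum_{l\ge1}|\hat{\mathbf n}_l|^2=1-c^2$, and $D=2\sum_{l\ge2}(l^2-1)|\hat{\mathbf n}_l|^2\ge6\Sigma$. The first Fourier coefficient of $\mathbf n^2=1$ gives

$$c\,\mathbf e\cdot\hat{\mathbf n}_1=-\sum_{l\ge2}\hat{\mathbf n}_l\cdot\hat{\mathbf n}_{1-l}.$$

By the Cauchy–Schwarz inequality, $2c^2|\mathbf e\cdot\hat{\mathbf n}_1|^2\le(1-c^2)\Sigma$. Adding the higher modes, we get $c^2\,{\rm Var}\,x\le(1-c^2)\Sigma+2c^2\Sigma\le2\Sigma\le D/3$, which is (9).

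Next let $\mathbf e_\perp=\mathbf e-x\mathbf n$. From (2),

$$j\ge\mathbf e\cdot\mathbf J=\langle\mathbf p\cdot\mathbf e_\perp\rangle+cJ_R+{\rm Cov}(q,x).$$

For any $w\ge0$, completing squares gives

$$\frac{\langle|\mathbf p|^2\rangle}{a}\ge-2w\langle\mathbf p\cdot\mathbf e_\perp\rangle-aw^2\langle1-x^2\rangle,\qquad \frac{{\rm Var}\,q}{2b}\ge-2w\,{\rm Cov}(q,x)-2bw^2\,{\rm Var}\,x .$$

Therefore

$$M\ge 2w(cJ_R-j)+a(1-w^2)(1-c^2)+aD-(2b-a)w^2\,{\rm Var}\,x .\tag{10}$$

Take $(s,v)$ from (7) and choose $w=vc$. Since $2b-a=a/3$ and $v\le1$, Eq. (9) shows that the last term is at least $-aD/9$. Inserting (7) in the first two terms, we find

$$M\ge f(J_R,j)+a(1-v^2)(c-s)^2+av^2(c^2-s^2)^2+\tfrac89aD .\tag{11}$$

Together with (5), this proves that *every closed string in $AdS_5\times T^{1,1}$ with $j_1,j_2\le J_R$ obeys*

$$E^2\ \ge\ 9J_R^2+f(J_R,j_1)+f(J_R,j_2).\tag{12}$$

Suppose that equality holds. Then the string is at rest at $r=0$, with $u_\sigma=0$, $D_i=0$ and $c_i=s_i$. By (9) and the vanishing of the modes $|l|\ge2$, each $\mathbf n_i$ runs once, uniformly, around a circle of height $s_i$.

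Along a curve with $u_\sigma=0$, the fibre angle changes by the total signed area enclosed on the spheres. Closure therefore requires $(1-s_1)\pm(1-s_2)\in2\mathbb Z$. This forces $s_1=s_2$, with opposite orientations; for great circles the orientation is only a choice of axis. By (7), $J_R$ and $s$ determine $j$, so $j_1=j_2$. Equality in the two completed squares fixes $q=J_R$ and $\mathbf p_i=-avs\,\mathbf e_{i\perp}$. These are the data of (6).

Hence *equality in (12) holds if and only if $j_1=j_2$ and the string is (6), up to symmetries.* For example, the exact lowest energy of a flavour singlet is

$$E^2=\begin{cases}4\sqrt\lambda\,J_R-3J_R^2, & J_R\le\sqrt\lambda/6,\\[2pt] 9J_R^2+\lambda/3, & J_R\ge\sqrt\lambda/6.\end{cases}\tag{13}$$

### B. Three-spin folded strings

We now take the ansatz of Ref. [5] with both polar angles active: $t=E\tau$, $\psi=\nu\tau$, $\phi_i=-w_i\tau$ and $\theta_i=\theta_i(\sigma)$. With $y_i=1-\cos\theta_i$ and $q_0=b(\nu-w_1-w_2)$, we have

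$$q=q_0+b(w_1y_1+w_2y_2),\qquad V=a\sum_iw_i^2\sin^2\theta_i+\frac{q^2}{b},\qquad E^2=a\sum_i\theta_i'^2+V .\tag{14}$$

The equations of motion and the charges are

$$a\theta_i''=-w_i\sin\theta_i\,(q+aw_i\cos\theta_i),\tag{15}$$

$$J_R=\langle q\rangle,\qquad S_i=\langle qy_i+aw_i\sin^2\theta_i\rangle .\tag{16}$$

For $w_1w_2\ne0$, the Fourier spectrum of $V$ contains $(2,0)$ and $(1,1)$. A real trigonometric polynomial potential on a flat torus admits a complete set of integrals polynomial in the momenta only if its spectrum lies on mutually orthogonal lines [13]. So (15) has no second integral of this kind.

By a *folded string* we mean a solution with $\theta_i(0)=0$ and $\theta_i'(\pi/2)=0$, in which each $\theta_i$ increases on $[0,\pi/2]$ to a value below $\pi$. Reflections at the two ends extend it to a smooth $2\pi$-periodic solution, so averages may be taken over $[0,\pi/2]$. We will show that there is exactly one folded string whenever

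$$S_1>0,\qquad S_2>0,\qquad S_1+S_2\le2J_R .\tag{17}$$

This range contains all holomorphic fillings $0\le J_A,J_B<J_R$.

*Signs of the parameters.* Multiplying (15) by $\tan(\theta_i/2)$ and integrating by parts gives

$$w_iS_i=a\Big\langle\frac{\theta_i'^2}{1+\cos\theta_i}\Big\rangle+aw_i^2\langle y_i\rangle>0 .\tag{18}$$

Thus $w_i>0$. With $Y=y_1+y_2$, Eq. (16) also gives

$$\begin{aligned}S_1+S_2-2J_R&=\langle q(Y-2)\rangle+a\sum_iw_i\langle\sin^2\theta_i\rangle\\ &=q_0(\langle Y\rangle-2)+(a-b)\sum_iw_i\langle\sin^2\theta_i\rangle+b(w_1+w_2)\langle y_1y_2\rangle .\end{aligned}\tag{19}$$

Both $q$ and $Y$ are increasing, so $\langle q(Y-2)\rangle\ge J_R(\langle Y\rangle-2)$. The first line and (17) then imply $\langle Y\rangle<2$, and the second line implies $q_0>0$. Every folded string in the range (17) therefore has $\xi=(q_0,w_1,w_2)$ in the positive octant.

*Convexity.* Regard $U=-V$ as a function of $\rho_i=\theta_i^2$. Passing to the square of the unknown is a known device for scalar elliptic equations [14]. The issue here is whether convexity survives the coupling between the spheres. We have

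$$\frac{dy}{d\rho}=\frac{\sin\theta}{2\theta},\qquad \frac{d^2y}{d\rho^2}=-k(\theta)\Big(\frac{dy}{d\rho}\Big)^2,\qquad k(\theta)=\frac{\sin\theta-\theta\cos\theta}{\theta\sin^2\theta}>0 .$$

With $\zeta_i=(dy_i/d\rho_i)\,\delta\rho_i$, the Hessian is

$$\tfrac12\delta^2U=\sum_i\big[aw_i^2+k(\theta_i)\,w_i(q+aw_i\cos\theta_i)\big]\zeta_i^2-b(w_1\zeta_1+w_2\zeta_2)^2 .\tag{20}$$

In the closed octant $q\ge bw_iy_i$, so $q+aw_i\cos\theta_i\ge w_i(2+\cos\theta_i)/18$. Using $(w_1\zeta_1+w_2\zeta_2)^2\le2\sum_i w_i^2\zeta_i^2$ and $a-2b=-1/18$, we obtain

$$\tfrac12\delta^2U\ge\frac1{18}\sum_iw_i^2\zeta_i^2\,\frac{\chi(\theta_i)}{\theta_i\sin^2\theta_i},\qquad \chi(\theta)=\sin\theta\,(2+\cos\theta)-\theta\,(1+2\cos\theta).\tag{21}$$

Now $\chi(0)=0$, and $\chi'=2\sin\theta\,(\theta-\sin\theta)>0$ on $(0,\pi)$. Hence $U$ is convex on $[0,\pi^2]^2$, and strictly so along any segment on which some $\rho_i$ with $w_i>0$ varies.

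The values of $a$ and $b$ matter. At $\theta=0$ and $q_0=0$, the form (20) is non-negative precisely when $b/a\le2/3$. The Einstein metric is the borderline case.

*The variational problem.* For prescribed charges define

$$G(\theta,\xi)=\Big\langle a\sum_i\theta_i'^2-V\Big\rangle+\frac{2q_0J_R}{b}+2\sum_iw_iS_i ,\tag{22}$$

on $H^1$ functions $\theta_i:[0,\pi/2]\to[0,\pi]$ with $\theta_i(0)=0$. Stationarity in $\theta$ gives (15) and $\theta_i'(\pi/2)=0$. Stationarity in $\xi$ gives (16). Since $V$ is homogeneous quadratic in $\xi$, the stationary value is $E^2$.

Fix $\xi$ in the closed octant. A minimiser in $\theta$ exists by the direct method. The restriction to $[0,\pi]$ costs nothing, because $\theta_i\to\arccos\cos\theta_i$ preserves $G$. The minimiser is therefore a smooth solution of (15). If $\theta_i$ touched $0$ or $\pi$ on $(0,\pi/2]$, its derivative would vanish there and it would be constant. So either $\theta_i\equiv0$, or $0<\theta_i<\pi$ on $(0,\pi/2]$.

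Let $\theta$ be either such a minimiser or a folded string, and put $U_i=\partial U/\partial\rho_i$ along it. Equation (15) reads $a\theta_i''=U_i\theta_i$. If $\theta_i>0$, then every $g\in H^1$ with $g(0)=0$ satisfies Picone's identity

$$\langle ag'^2+U_ig^2\rangle=a\Big\langle\Big(g'-\frac{\theta_i'}{\theta_i}\,g\Big)^2\Big\rangle\ge0 .\tag{23}$$

The boundary term at $\sigma=0$ vanishes because $\theta_i'(0)>0$ and $g^2=o(\sigma)$. If $\theta$ is a minimiser with $\theta_i\equiv0$, the left side of (23) is half its second variation and is again non-negative. In both cases it vanishes for $g=\theta_i$.

For any competitor $\hat\theta$, convexity of $U$ now gives

$$G(\hat\theta,\xi)-G(\theta,\xi)\ge\sum_i\langle a\hat\theta_i'^2+U_i\hat\theta_i^2\rangle\ge0 .$$

Equality requires $\hat\theta_i=\theta_i$. For $w_i>0$ this follows from strict convexity, and for $w_i=0$ from $U_i=0$. Thus the minimiser is unique, and a folded string is the minimiser for its own $\xi$.

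*Existence.* Let $W(\xi)=\min_\theta G(\theta,\xi)$, a concave and continuous function on $\mathbb R^3$. For a fixed trial profile with $\sin\theta_i\not\equiv0$, the form $\langle V\rangle$ is positive definite in $\xi$. So $W\to-\infty$ at infinity, and $W$ attains its maximum over the closed octant at some $\xi_*$. Call the corresponding minimiser $\theta_*$.

As $\xi\to\xi_*$, the minimisers $\theta_\xi$ are bounded in $H^1$ and, by uniqueness at $\xi_*$, converge uniformly to $\theta_*$. Also

$$G(\theta_\xi,\xi)-G(\theta_\xi,\xi_*)\le W(\xi)-W(\xi_*)\le G(\theta_*,\xi)-G(\theta_*,\xi_*).$$

It follows that $\nabla W(\xi_*)=\partial_\xi G(\theta_*,\xi_*)$. Maximality then says that each charge (16) of $(\theta_*,\xi_*)$ is at least its prescribed value, with equality if the corresponding component of $\xi_*$ is positive.

If $w_i=0$, then $\theta_i\equiv0$ and the charge $S_i$ vanishes, which is impossible. Hence $w_i>0$, both $S_i$ take their prescribed values, and $\theta_i\not\equiv0$. If $q_0=0$, the second line of (19) gives $S_1+S_2>2\langle q\rangle\ge2J_R$, contradicting (17). So all three charges are the prescribed ones. Finally, $q+aw_i\cos\theta_i>0$ makes $\theta_i$ strictly concave, and $\theta_i'(\pi/2)=0$ then makes it increasing. We have constructed a folded string.

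*Uniqueness.* For a folded string $(\theta,\xi)$ with the prescribed charges, $\theta$ is the unique minimiser of $G(\cdot,\xi)$. Also $\xi$ is the unique maximiser of the strictly concave function $G(\theta,\cdot)$. Two such strings would satisfy

$$G(\theta,\xi)\le G(\hat\theta,\xi)\le G(\hat\theta,\hat\xi)\le G(\theta,\hat\xi)\le G(\theta,\xi),$$

so they coincide.

We conclude that *for every coupling and all charges in (17) there is exactly one folded string, and its energy is*

$$E^2=\min_\theta\,\max_\xi\,G(\theta,\xi).\tag{24}$$

The two-spin strings of Ref. [5] lie on the edge $S_2=0$, where the same proof applies with the second sphere omitted.

## IV. Large charge limits and dual operators

### A. The expansion in $\lambda/J_R^2$

We keep the ansatz (14) and now allow arbitrary mode numbers. Put

$$\epsilon=\lambda/J_R^2,\qquad (J_A,J_B)=(m_1,m_2)\,J_R,\qquad w_i=a\mu_i/J_R,$$

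with $-1<m_i<1$ fixed. Eliminating $q_0$ from (22), with averages over the full circle, gives $G=9J_R^2+R_0+\epsilon R_1$ exactly, where

$$\begin{aligned}R_0&=a\sum_i\big[\langle\theta_i'^2\rangle+2\mu_i(\langle\cos\theta_i\rangle-m_i)\big],\\ R_1&=-a^3\sum_i\mu_i^2\langle\sin^2\theta_i\rangle-a^2b\,{\rm Var}\Big(\sum_i\mu_i\cos\theta_i\Big).\end{aligned}\tag{25}$$

At $\epsilon=0$ the stationarity conditions describe two independent pendula,

$$\theta_i''=-\mu_i\sin\theta_i,\qquad \langle\cos\theta_i\rangle=m_i .$$

These are the rigidly precessing planar solutions of the Heisenberg ferromagnet. For each sphere, choose the folded solution (A1) or the circular solution (A2), with any mode number $N_i\ge1$. By the identification below (1), the string closes if and only if the winding numbers of the circular factors have an even sum.

We solve for $\epsilon\neq0$ among odd $C^2$ functions $\theta_i$ with the chosen windings. The equations are analytic in $(\theta,\mu,\epsilon)$. Their linearisation in $(\theta,\mu)$ at $\epsilon=0$ is Fredholm of index zero and splits into one problem for each sphere.

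Let $(\delta\theta,\delta\mu)$ lie in its kernel. Since $\delta\theta(0)=0$, it is determined by $\delta\theta'(0)$ and $\delta\mu$. In the families (A1) and (A2), the map $(z,\Omega)\mapsto(\theta'(0),\mu)$ has non-zero Jacobian, so the kernel element is tangent to the family. Because $\theta'(2\pi)\ne0$, the condition $\delta\theta(2\pi)=0$ forces $\delta(\Omega/\mathbf K)=0$. The spin condition then reads $m'(z)\,\delta z=0$. The appendix shows that $m'(z)\ne0$, so the kernel is trivial.

By the analytic implicit function theorem, *each closed pair of Heisenberg solutions continues to an exact string, given by a convergent power series in $\epsilon$.*

For two folded factors with $N_i=1$ and $m_1+m_2\ge0$, this is the string of Section III B. Indeed, local uniqueness preserves the symmetry $\sigma\to\pi-\sigma$, and monotonicity persists under $C^2$-small changes.

By stationarity, $E^2-9J_R^2=R_0+\epsilon R_1+O(\epsilon^2)$, with $R_0$ and $R_1$ evaluated on the pendula. There $\mu_i\sin\theta_i=-\theta_i''$, and $\mu_i\cos\theta_i-\theta_i'^2/2$ is constant. With $h=\theta_1'^2+\theta_2'^2$, this gives

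$$R_0=a\langle h\rangle,\qquad R_1=-a^3\sum_i\langle\theta_i''^2\rangle-\tfrac14a^2b\,{\rm Var}\,h .$$

Taking the square root, we find

$$E=3J_R+\frac{\lambda}{36J_R}\langle\theta_1'^2+\theta_2'^2\rangle-\frac{\lambda^2}{7776J_R^3}\big\langle6\theta_1''^2+6\theta_2''^2+(\theta_1'^2+\theta_2'^2)^2\big\rangle+O\Big(\frac{\lambda^3}{J_R^5}\Big).\tag{26}$$

For two folded factors with $N_i=1$, the averages are computed in the appendix, and

$$\begin{aligned}E=3J_R&+\frac{\lambda}{36J_R}\big[e_1(z_1)+e_1(z_2)\big]\\ &-\frac{\lambda^2}{7776J_R^3}\Big[e_2(z_1)+e_2(z_2)+2e_1(z_1)e_1(z_2)+256\sum_{l\ge1}\frac{l^2}{\sinh l\beta_1\,\sinh l\beta_2}\Big]+\dots\end{aligned}\tag{27}$$

Here $m_i=2\mathbf E(z_i)/\mathbf K(z_i)-1$, $\beta_i=\pi\mathbf K(1-z_i)/\mathbf K(z_i)$, and

$$e_1=\frac{16}{\pi^2}\mathbf K\big[\mathbf E-(1-z)\mathbf K\big],\qquad e_2=\frac{128}{3\pi^4}\mathbf K^3\big[7(2z-1)\mathbf E+(1-z)(7-6z)\mathbf K\big].$$

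Setting $z_2=0$ in the term of order $\lambda$ reproduces the result of Ref. [5], up to a Weyl reflection of $J_A$. Setting $\theta_1=N\sigma$ and $\theta_2=0$ in (26) reproduces both corrections given there for the circular string, which closes only for even $N$.

The same calculation for one sphere, with $a=b=1/4$ and $J=2J_R$, describes $S^3\subset S^5$. It gives

$$E=J+\frac{\lambda}{8J}\langle\theta'^2\rangle-\frac{\lambda^2}{128J^3}\langle4\theta''^2+\theta'^4\rangle+\dots,\tag{28}$$

in agreement with Ref. [15]. Along the folded family, the ratio $\langle6\theta''^2+\theta'^4\rangle/\langle4\theta''^2+\theta'^4\rangle$ tends to $3/2$ as $z\to0$ and to $7/6$ as $z\to1$. No rescaling of the coupling or of the energy can therefore match the two theories at order $\lambda^2$. The agreement with $\mathcal N=4$ ends at the very next order, which is also where the two spheres begin to interact.

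### B. The Heisenberg limit of arbitrary strings

We now drop the ansatz and give a rigorous form to the limit found formally in Ref. [7]. Consider any sequence of strings with $J_R\to\infty$ and $E^2-9J_R^2\le C$.

By (5), the quantities $q-J_R$, $\mathbf p_i$, $\mathbf n_i'$, $u_\sigma$, $p_\parallel$ and $X_\parallel'$ are bounded in $L^2$. Writing $q=J_R+(q-J_R)$ in (4) and (2), we obtain

$$\langle|u_\sigma|\rangle=O(J_R^{-1}),\qquad \boldsymbol\ell_i\equiv\frac{\mathbf p_i+q\,\mathbf n_i}{J_R}=\mathbf n_i+O(J_R^{-1})\ \text{ in }L^2 .\tag{29}$$

The loops in $T^{1,1}$ are bounded in $H^1$. A subsequence therefore converges, uniformly and weakly in $H^1$, to a closed loop with $u_\sigma=0$.

The momentum $P_i$ of a classical spin-$\frac12$ chain is half the signed area enclosed by $\mathbf n_i$, modulo $2\pi$. A pair $(\mathbf n_1,\mathbf n_2)$ lifts to a closed loop with $u_\sigma=0$ exactly when $P_1+P_2\in2\pi\mathbb Z$. So the limit has zero total momentum.

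*Dynamics.* Suppose the strings are smooth solutions on $\mathbb R\times T^{1,1}$, in conformal gauge with $t=E\tau$. The bounds above then hold uniformly in time. In the slow time $T=a\tau/J_R$, conservation of the two $SU(2)$ currents reads

$$\partial_T\boldsymbol\ell_i=\partial_\sigma\Big(\mathbf n_i\times\mathbf n_i'+\frac ba\,u_\sigma\mathbf n_i\Big).$$

The right side is bounded in $H^{-1}$. With (29), this gives

$$\|\mathbf n_i(T)-\mathbf n_i(T')\|_{H^{-1}}\le C'\big(|T-T'|+J_R^{-1}\big).$$

We interpolate with the $H^1$ bound and apply the Arzelà–Ascoli theorem, as in the usual construction of weak Landau–Lifshitz solutions [16]. A subsequence of $\mathbf n_i$ then converges locally uniformly in $(T,\sigma)$. The product $\mathbf n_i\times\mathbf n_i'$ converges weakly, and the term containing $u_\sigma$ vanishes by (29).

Hence *a subsequence converges to a pair of finite-energy weak solutions of*

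$$\partial_T\mathbf n_i=\partial_\sigma(\mathbf n_i\times\partial_\sigma\mathbf n_i),\qquad P_1+P_2\in2\pi\mathbb Z .\tag{30}$$

*Lowest energies.* Fix $m_1,m_2\in[0,1]$. Let $E_{\min}$ be the infimum of $E$ over all strings in $AdS_5\times T^{1,1}$ with R-charge $J_R$ and $j_i=m_iJ_R$. Define the lowest Heisenberg energy by

$$\mathcal H(m_1,m_2)=\inf\Big\{\langle|\mathbf n_1'|^2+|\mathbf n_2'|^2\rangle:\ \mathbf n_i\in H^1,\ \ |\langle\mathbf n_i\rangle|=m_i,\ \ P_1+P_2\in2\pi\mathbb Z\Big\}.$$

The set is not empty, since folded pendula and constant maps have $P=0$.

Given an admissible pair, take its lift with $u_\sigma=0$, place it at rest at $r=0$, and set $q=J_R$ and $\mathbf p_i=0$. These data satisfy (4) and have $j_i=m_iJ_R$ exactly. A reparametrisation brings them to the gauge (3). Their energy is $\langle(9J_R^2+a\sum_i|\mathbf n_i'|^2)^{1/2}\rangle$, so Jensen's inequality gives

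$$E_{\min}^2\le9J_R^2+a\mathcal H\qquad\text{for every }J_R .$$

Conversely, almost minimising strings with $J_R\to\infty$ then satisfy the hypothesis of this subsection. By (29), their limits are admissible pairs. Equation (5) and weak lower semicontinuity give $\liminf(E_{\min}^2-9J_R^2)\ge a\mathcal H$. Therefore, *for all $m_1,m_2\in[0,1]$,*

$$E_{\min}=3J_R+\frac{\lambda}{36J_R}\,\mathcal H(m_1,m_2)+o\Big(\frac{\lambda}{J_R}\Big).\tag{31}$$

For $m_2=1$ the second chain is constant, and a single Heisenberg chain of zero momentum remains. This is the equivalence proposed in Ref. [5], now for the lowest of all classical strings with these charges.

### C. Dual operators

All the strings of this section have $E/J_R\to3$. Following Ref. [5], we associate them with holomorphic traces of $L=2J_R$ pairs $AB$, in which the fractions of $A_2$ and $B_2$ are $(1-m_1)/2$ and $(1-m_2)/2$.

In a slowly varying coherent state, the operator $\sum_l(1-\mathcal P_{l,l+1})$, with $\mathcal P$ the permutation, has expectation value $\pi^2\langle|\mathbf n'|^2\rangle/L$. The terms of order $\lambda$ in (26) and (31) are thus the classical energies of

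$$H=\frac{\lambda}{18\pi^2}\sum_{l=1}^{L}\big[(1-\mathcal P^A_{l,l+1})+(1-\mathcal P^B_{l,l+1})\big].\tag{32}$$

The momentum condition in (30) is the cyclicity of the trace, and it constrains only the sum $P_1+P_2$. The lowest states make use of this freedom. In (6) the chains carry opposite momenta $\pm\pi(1-s)$, and $\mathcal H(m,m)=2(1-m^2)$. By the equality case of (12), these strings lie strictly below the folded strings with the same charges, at every coupling.

## V. Discussions

The match with the Heisenberg chain found in Ref. [5] extends from one family of two-spin solutions to the whole low-energy classical sector, with one chain for each $SU(2)$. Beyond the leading order the chains interact and the model is not integrable. Even so, the three-spin folded string is unique at every coupling, and for equal spins the lowest energy is an algebraic function of the charges.

Several questions remain. For $j_1\ne j_2$ we know $E_{\min}$ to order $\lambda/J_R$, but at finite coupling we only know that it lies between (12) and $(9J_R^2+\lambda\mathcal H/6)^{1/2}$. Uniqueness at every coupling was proved for the fundamental folded string, while higher mode numbers were constructed only for small $\lambda/J_R^2$.

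We have also not considered worldsheet quantum corrections. The Klebanov–Witten theory has no free limit, and the identification of (32) with its dilatation operator remains a conjecture. Equations (13) and (27) are strong-coupling predictions against which any proposal for that operator can be tested.

## Appendix: Pendulum solutions and elliptic averages

We write $\mathbf K(z)$ and $\mathbf E(z)$ for the complete elliptic integrals of parameter $z$. The odd folded and circular solutions of $\theta''=-\mu\sin\theta$ that we use are

$$\sin\frac\theta2=\sqrt z\,{\rm sn}(\Omega\sigma|z),\qquad \mu=\Omega^2,\qquad \theta'(0)=2\sqrt z\,\Omega,\qquad 0<z<1,\tag{A1}$$

$$\theta=2\,{\rm am}(\Omega\sigma|z),\qquad \mu=z\Omega^2,\qquad \theta'(0)=2\Omega,\qquad z<1.\tag{A2}$$

Periodicity requires $\Omega=2N\mathbf K/\pi$ in (A1). In (A2) it requires $\Omega=N\mathbf K/\pi$, and $N$ is the winding number.

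For (A1), $m=\langle\cos\theta\rangle=2\mathbf E/\mathbf K-1$. Since $d\mathbf E/dz<0<d\mathbf K/dz$, we have $m'(z)<0$.

For (A2), $m=1-2\langle{\rm sn}^2\rangle$, where $\langle{\rm sn}^2\rangle$ is the mean of $\sin^2\varphi$ with weight $(1-z\sin^2\varphi)^{-1/2}$. Its derivative in $z$ is the covariance of $\sin^2\varphi$ with $\sin^2\varphi/[2(1-z\sin^2\varphi)]$. The latter is an increasing function of $\sin^2\varphi$, so again $m'(z)<0$. In both families $m$ takes every value in $(-1,1)$.

For (A1) with $N=1$,

$$\theta'^2=4\Omega^2({\rm dn}^2-1+z),\qquad \theta''^2=4\Omega^4({\rm dn}^2-{\rm dn}^4).$$

The standard averages

$$\langle{\rm dn}^2\rangle=\frac{\mathbf E}{\mathbf K},\qquad \langle{\rm dn}^4\rangle=\frac{2(2-z)\mathbf E-(1-z)\mathbf K}{3\mathbf K}$$

give $\langle\theta'^2\rangle=e_1(z)$ and $\langle6\theta''^2+\theta'^4\rangle=e_2(z)$. The Fourier series of ${\rm dn}^2$ gives

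$$\theta'^2=e_1(z)+16\sum_{l\ge1}\frac{l\cos2l\sigma}{\sinh l\beta},\qquad \beta=\frac{\pi\mathbf K(1-z)}{\mathbf K(z)} .$$

The cross term $2\langle\theta_1'^2\theta_2'^2\rangle$ in (27) then follows from Parseval's identity.
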